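# Shortest paths between balanced binary trees in the Tamari lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraudo proved that an increasing path of the Tamari lattice joining two balanced binary trees contains only balanced trees. We prove a metric extension of this theorem: if two balanced trees can be joined by some sequence of left and right rotations through balanced trees, then every shortest sequence of rotations between them stays balanced. We characterize these pairs by a simple invariant and give an exact formula for their rotation distance. We also recover Giraudo's theorem under weaker hypotheses, and show that the connected components of the balanced trees are Hasse diagrams of distributive lattices.

## 1 Introduction

The search trees of Adelson-Velsky and Landis [1] keep a logarithmic height by requiring that the two children of any node have heights differing by at most one. Such trees are called *balanced*. They are maintained by local transformations called rotations.

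Rotations also put two structures on the set of all binary trees with $n$ nodes. Right rotations generate the Tamari order, which is a lattice. Left and right rotations together define the *rotation distance*, which is the graph metric of the Hasse diagram of this lattice. Its maximum is $2n-6$ for $n\ge 11$ [8, 10], and Dorfer [3] recently proved that computing it is NP-hard.

Giraudo [4] showed that an interval of the Tamari lattice with balanced ends contains only balanced trees and is a hypercube. In the extended version [5], he showed that this closure property is lost when the range of allowed height differences is widened. Both papers deal with comparable trees. They do not cover balanced trees linked only by a mixture of left and right rotations, and they do not ask whether a path through unbalanced trees can be shorter.

Our goal is to determine all pairs of balanced trees whose shortest paths stay balanced. The *profile* of a balanced tree records, for each height and from left to right, which subtrees of this height have children of unequal heights. Our main result, Theorem 4.8, states that three conditions on two balanced trees are equivalent:

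- they have the same profile;
- some path between them stays balanced;
- every shortest path between them stays balanced.

Their rotation distance is then given by a formula computable in linear time. Comparable balanced trees are a special case. We make no claim about the distance between trees of different profiles.

The proof uses two known tools. One is the bound on rotation distance by hyperbolic volume, due to Sleator, Tarjan and Thurston [10]. This bound is exact when regular ideal tetrahedra fit six around each interior edge, as in Thurston's decomposition of the figure-eight knot complement [11]. We show that balanced trees produce this pattern, except for certain edges surrounded by five tetrahedra. We remove these exceptions with the other tool, the contraction of a side of a polygon, used by Rambau [9] and Pournin [8].

The paper is organized as follows. Section 2 fixes the notation. Section 3 introduces profiles and describes the paths made of balanced trees. Section 4 proves the main result. Section 5 returns to intervals and weakens the hypotheses of Giraudo's theorem. Section 6 describes and counts the connected components, bounds their diameters sharply, and treats other ranges of height differences.

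## 2 Preliminaries

### 2.1 Balanced trees

A *tree* is either a leaf $\bot$, or an ordered pair $L\wedge R$ of trees, called its *children*. Its height is defined by $\operatorname{ht}(\bot)=0$ and $\operatorname{ht}(L\wedge R)=1+\max(\operatorname{ht}L,\operatorname{ht}R)$. A tree with $n$ nodes has $n+1$ leaves. A *subtree* consists of a node or a leaf with all its descendants, and is considered with its position.

The *imbalance* of $S=L\wedge R$ is $\gamma(S)=\operatorname{ht}R-\operatorname{ht}L$. If $\gamma(S)\ne0$, we say that $S$ *leans*, and we speak of its *tall* and *short* children. A tree is *balanced* if all its imbalances lie in $\{-1,0,1\}$.

### 2.2 The Tamari lattice and the rotation distance

A *right rotation* replaces a subtree $(A\wedge B)\wedge C$ by $A\wedge(B\wedge C)$, and a *left rotation* is the inverse operation. We write $T\preccurlyeq T'$ if right rotations lead from $T$ to $T'$.

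A *path* is a sequence of trees in which consecutive terms differ by a left or a right rotation. A shortest path is a *geodesic*, and its length is denoted by $\operatorname{dist}(T,T')$.

### 2.3 Triangulations

Take a convex polygon with vertices $0,\dots,n+1$ in counterclockwise order. The *edge* of a subtree with leaves numbered $p+1,\dots,q$ is $pq$. The *triangle* of a subtree $L\wedge R$ is bounded by its own edge and those of $L$ and $R$. This identifies trees with triangulations, and rotations with *flips*, which exchange the two diagonals of a quadrilateral [10].

A flip *touches* the four sides of its quadrilateral. Two paths *have the same quadrilaterals* if their flips give the same multiset of quadrilaterals. We need two published facts.

**Lemma 2.1** ([10, Lemma 3(b)]). *An edge common to the two ends of a geodesic belongs to all its triangulations.*

**Lemma 2.2** ([9], [8, Section 2.1]). *Let $bm$ be a side of a polygon with at least four vertices. Replacing $m$ by $b$ turns a path of triangulations into a path of triangulations of the polygon without $m$. The flips touching $bm$ disappear. Every other flip remains, with $m$ replaced by $b$ in its quadrilateral.*

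We call this operation the *contraction of $m$ onto $b$*.

## 3 Paths of balanced trees

### 3.1 Rotations and balance

As in [4], a rotation between two balanced trees is called *conservative*. If $(A\wedge B)\wedge C$ and $A\wedge(B\wedge C)$ are both balanced, then $\operatorname{ht}C\ge\max(\operatorname{ht}A,\operatorname{ht}B)$ and $\operatorname{ht}A\ge\max(\operatorname{ht}B,\operatorname{ht}C)$. Hence, for some $k\geq 1$,

$$\operatorname{ht}A=\operatorname{ht}C=k-1,\qquad \operatorname{ht}B\in\{k-1,k-2\}.\tag{3.1}$$

Conversely, a rotation satisfying (3.1) preserves the height $k+1$ of the rotated subtree, so it sends a balanced tree to a balanced tree.

Give the *label* $(k,i)$ to the $i$-th subtree of height $k$ from the left. In a conservative rotation, $A\wedge B$ and $B\wedge C$ have the same label $v$, and every other label keeps its edge. We can therefore follow labelled subtrees along a conservative path. We say that the rotation *shifts* $v$, to the right or to the left according to its direction.

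**Remark 3.1.** The following facts restate (3.1).

1. A subtree $v$ with parent $u$ can be shifted to the right if and only if it is the tall child of $u$, $\gamma(u)=-1$ and $\gamma(v)\le0$. For a shift to the left, the conditions on the imbalances are $\gamma(u)=1$ and $\gamma(v)\ge0$.
2. The shift negates $\gamma(u)$ and $\gamma(v)$, and changes no other imbalance.
3. The triangle of a subtree changes exactly when this subtree or its tall child is shifted.

### 3.2 Profiles and level words

**Definition 3.2.** The *profile* of a balanced tree is the family of the numbers $|\gamma(k,i)|$, indexed by its labels with $k\ge1$.

Conservative rotations preserve the profile.

Let $T$ be balanced of height $h$, and let $0\le k\le h$. The maximal subtrees of height at most $k$ have height $k$ or $k-1$. Reading them from left to right, write $x$ in the first case and $y$ in the second. This gives the *level word* $w_k$. Its letters $x$ are the subtrees of height $k$. Its letters $y$ are the short children of the leaning subtrees of height $k+1$.

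We have $w_h=x$. To obtain $w_{k-1}$ from $w_k$, replace each $y$ by $x$, and replace the $i$-th $x$ by $xy$, $xx$ or $yx$ according as $\gamma(k,i)$ is $-1$, $0$ or $1$. These are the usual generating rules for balanced trees [2, 4, 6]. They show that the profile determines the number of letters of each kind in each $w_k$.

Let $t_{k,i}$ be the number of letters $y$ before the $i$-th $x$ of $w_k$. Let $t^*_{k,j}$ be the number of letters $x$ before its $j$-th $y$. If $(k+1,i_j)$ is the $j$-th leaning subtree of height $k+1$, the rules give

$$t^*_{k,j}=t_{k+1,i_j}+2i_j-j-1+\varepsilon_j,\tag{3.2}$$

where $\varepsilon_j=1$ if $\gamma(k+1,i_j)=-1$, and $\varepsilon_j=0$ otherwise. In particular, a tree of given profile is determined by its level words.

For two trees of the same profile, set

$$\Delta(T,T')=\sum_{k,i}|t_{k,i}(T)-t_{k,i}(T')|=\sum_{k,j}|t^*_{k,j}(T)-t^*_{k,j}(T')|.\tag{3.3}$$

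Both sums count the triples $(k,i,j)$ such that the $i$-th $x$ and the $j$-th $y$ of $w_k$ occur in different orders in $T$ and $T'$.

A right shift of $v=(k,i)$ replaces one factor $xy$ of $w_k$ by $yx$ and leaves the other words unchanged. It thus adds $1$ to $t_v$ and changes no other coordinate of $t$.

For example, $((\bot\wedge\bot)\wedge\bot)\wedge(\bot\wedge\bot)$ has $w_2=xy$ and $w_1=xyx$. Four trees share its profile. They form a path whose ends are incomparable and satisfy $\Delta=3$.

**Lemma 3.3.** *If $T$ and $T'$ have the same profile, then $t_{k,i}(T)\le t_{k,i+1}(T')+1$ whenever these coordinates exist.*

*Proof.* Take a counterexample with $k$ maximal, and put $j=t_{k,i+1}(T')+1$. Then $t^*_{k,j}(T')\ge i+1$ and $t^*_{k,j+1}(T)\le i-1$. By (3.2),

$$2\le t_{k+1,i_j}(T')-t_{k+1,i_{j+1}}(T)-2(i_{j+1}-i_j)+2\le t_{k+1,i_j}(T')-t_{k+1,i_j+1}(T).$$

This is a counterexample at level $k+1$, with $T$ and $T'$ exchanged. ∎

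### 3.3 Monotone paths

A conservative path is *monotone* if no label is shifted in both directions.

**Lemma 3.4.** *Two balanced trees $T$ and $T'$ with the same profile are joined by a monotone path of length $\Delta(T,T')$.*

*Proof.* It suffices to find, when $T\ne T'$, a shift of $T$ that decreases $\Delta$.

The children of a leaning subtree of $T$ of height $k+1$ are a letter $x$ and a letter $y$ of $w_k(T)$. Call this subtree *active* if the two letters with the same ranks occur in the opposite order in $w_k(T')$. Applying (3.2) to the largest $k$ with $w_k(T)\ne w_k(T')$ shows that an active subtree exists.

Let $u$ be an active subtree of minimal height, and let $v$ be its tall child, of height $k$. By symmetry, assume $\gamma(u)=-1$, so that $t_v(T')>t_v(T)$.

Suppose that $\gamma(v)=1$ in $T$, and that $v$ is the $j$-th leaning subtree of height $k$. Then (3.2) gives $t^*_{k-1,j}(T')>t^*_{k-1,j}(T)$. So $v$ is active, contrary to minimality. Hence $\gamma(v)\le0$, and shifting $v$ to the right decreases $\Delta$. ∎

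## 4 Closure by geodesic

### 4.1 Tame paths

Consider a path of triangulations of a convex polygon. A diagonal that disappears and later reappears is regarded as a new diagonal. A diagonal is *transient* if the path both creates and removes it. Its *age* is the number of flips of the path that touch it.

**Definition 4.1.** A path is *tame* if every diagonal that it removes has age at most $4$, and every transient diagonal either has age $4$, or has age $3$ and a pivot.

A *pivot* of a transient diagonal $bc$ is a vertex $m$ for which there are vertices $a$ and $e$ such that:

1. the five vertices $a,b,m,c,e$ occur in this order around the polygon, in one of the two directions;
2. the triangles $abm$ and $amc$ are present from the start until $bc$ is created;
3. the triangle $bmc$ is present as long as $bc$ is;
4. the triangles $bme$ and $mce$ are present from the removal of $bc$ until the end.

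From now on we use the word pivot only for diagonals of age $3$.

**Lemma 4.2.** *In a monotone path, suppose that a step shifts $v$ to the right, and let $P$ be the parent of $v$. Until the next shift of $v$, or the end of the path, the triangle of the parent of $v$ changes at most three times.*

*If $v$ is shifted again, let $Q$ be its parent at that step. Then there are exactly three changes. The first is a shift of $P$, and $P$ is never shifted earlier. The third is a shift of $Q$, and $Q$ is never shifted later.*

*Proof.* Let $k=\operatorname{ht}v$. We follow the changes using Remark 3.1.

*State 1.* At first $v$ is the tall right child of $P$. The next change must shift $P$, and this shift is to the left since $\gamma(P)=1$.

*State 2.* Now $v$ is the short child of a subtree $G=P\wedge v$ of height $k+2$. Shifting $P$ again would move it to the right, which monotonicity forbids. So the next change shifts $G$, to the right since $\gamma(G)=-1$.

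*State 3.* Now $G=v\wedge Q$, with $\operatorname{ht}Q=k+1$. Shifting $G$ again would move it to the left. So the next change shifts $Q$ to the left.

*State 4.* Now $v$ is the left child of $Q$, and it is the tall child if $Q$ leans. A further change would have to shift $Q$.

Suppose that State 4 is reached. When $G$ is shifted, $P,v,Q$ form a factor $xyx$ of $w_{k+1}$. Hence $P$ and $Q$ have consecutive labels and, for some $j$, we have $t_P=j-1$ and $t_Q=j$ at that moment. So $t_P=j$ in State 1, and $t_Q=j-1$ at the beginning of State 4.

An earlier shift of $P$, or a later shift of $Q$, would be to the left. It would give two trees $T,T'$ of the path with $t_P(T)-t_Q(T')\ge2$, contradicting Lemma 3.3. In particular there is no fourth change.

Finally, a new shift of $v$ must be to the right. This requires $v$ to be a tall left child, which happens only in State 4. ∎

**Proposition 4.3.** *Every monotone path is tame.*

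*Proof.* Consider a period during which a label $v$ is not shifted. The flips touching its edge are those that change the triangle of $v$ or that of its parent.

A change of the triangle of $v$ shifts its tall child and negates $\gamma(v)$. Two successive changes would shift the same label in opposite directions. So there is at most one change, and there is none if $v$ does not lean.

By Lemma 4.2 and its mirror image, every diagonal created by the path therefore has age at most $4$. The reversed path is also monotone, so the same bound holds for every removed diagonal.

A transient diagonal is the edge of some $v$ between two consecutive shifts, say to the right. We have $\gamma(v)\ge0$ just after the first, and $\gamma(v)\le0$ just before the second. If $v$ leans, its triangle must therefore change, and the age is $3+1=4$.

If $v$ does not lean, the age is $3$. Let $P$ and $Q$ be as in Lemma 4.2. An earlier shift of $v$ would force, by that lemma, a shift of $P$ before the first of our two shifts. A later shift of $v$ would force a shift of $Q$ after the second. Both are excluded, so $v$ is shifted exactly twice.

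It follows that the triangles of $v$ and $P$ are constant until the first shift, that the triangle of $v$ is constant between the shifts, and that the triangles of $v$ and $Q$ are constant after the second shift. The successive values of $v$ are $A\wedge B$, $B\wedge C$ and $C\wedge D$. Write $ab$, $bm$, $mc$, $ce$ for the edges of $A$, $B$, $C$, $D$. Then $m$ is a pivot of $bc$. ∎

### 4.2 Regular flips

Assign a nonzero vector $\zeta_p\in\mathbb C^2$ to each vertex $p$, and write $[pq]=\det(\zeta_p,\zeta_q)$. These brackets satisfy the Plücker relation

$$[pr][qs]=[pq][rs]+[ps][qr].\tag{4.1}$$

When the vectors of $p,q,r,s$ are pairwise independent, set

$$X(p,q,r,s)=-\frac{[pq][rs]}{[ps][qr]},\qquad \operatorname{vol}(p,q,r,s)=\mathcal D\bigl(X(p,q,r,s)\bigr),$$

where $\mathcal D$ is the Bloch–Wigner dilogarithm. Otherwise set $\operatorname{vol}(p,q,r,s)=0$. This is the signed volume of the ideal hyperbolic tetrahedron on the four corresponding points of $\mathbb{CP}^1$. We use the following classical facts [7, 12].

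- The function $\operatorname{vol}$ is alternating.
- For any five vertices, $\sum_{i=0}^4(-1)^i\operatorname{vol}(p_0,\dots,\widehat{p_i},\dots,p_4)=0$.
- The function $\mathcal D$ vanishes on the real line. It attains its maximum, which is positive, only at $\omega=(1+\sqrt{-3})/2$.

Consider a flip replacing $pr$ by $qs$, with $p,q,r,s$ in counterclockwise order. Its *volume* is $\operatorname{vol}(p,q,r,s)$. It is *regular* if $X(p,q,r,s)=\omega$.

Fix a vertex $o$, and sum $\operatorname{vol}(o,p,q,r)$ over the counterclockwise triangles $pqr$ of a triangulation. By the five-term relation, a flip increases this sum by its volume. Hence **the total volume of a path depends only on its ends**.

A triangulation is *unimodular* if $|[pq]|=1$ for all its edges. In that case, give the side $pq$ of each counterclockwise triangle $pqr$ the *weight* $[qr]/[pr]$. The *shape* of a diagonal is the product of its two weights. It equals the number $X$ of the flip that would remove this diagonal.

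**Lemma 4.4.** *A regular flip sends a unimodular triangulation to a unimodular triangulation. The new diagonal has shape $\omega^{-1}$. The weight of each side of the quadrilateral, taken inside the quadrilateral, is multiplied by $\omega^{-1}$.*

*Proof.* By (4.1), $[pr][qs]=(1-X)[ps][qr]$. Since $1-\omega=\omega^{-1}$, we get $|[qs]|=1$. The new shape is $X(q,r,s,p)=X^{-1}$. The weights of $pq$ and $qr$ are multiplied respectively by

$$\frac{[pr][qs]}{[ps][qr]}=1-X\qquad\text{and}\qquad\frac{[pq][rs]}{[pr][qs]}=\frac{-X}{1-X}.$$

Both numbers equal $\omega^{-1}$. The symmetry $(p,q,r,s)\mapsto(r,s,p,q)$ gives the other two sides. ∎

A path is *regular* if it starts at a unimodular triangulation and all its flips are regular.

**Lemma 4.5.** *If every transient diagonal of a path has age $4$, the vectors can be chosen so that the path is regular.*

*Proof.* We can make the first triangulation unimodular with any prescribed shapes of modulus $1$. Start with the vectors $(1,0),(0,1),(1,1)$ on one triangle, and add the triangles one at a time. When $prs$ is attached to $pqr$, put $\zeta_s=\alpha\zeta_p+\beta\zeta_r$ with $|\alpha|=|\beta|=1$. The new brackets have modulus $1$, and the shape of $pr$ is $\alpha[pq]/(\beta[qr])$, which can be chosen freely.

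Give the shape $\omega^{j+1}$ to each diagonal of the first triangulation that is removed at age $j$. By Lemma 4.4 and induction along the path, this diagonal has shape $\omega$ when it is removed. A transient diagonal is created with shape $\omega^{-1}$, and is removed with shape $\omega^{-5}=\omega$. ∎

Call a quadrilateral *null* if its volume is zero and one of its sides $pq$ satisfies $|[pq]|\ne1$. Let $N(\Gamma)$ be the number of flips of a path $\Gamma$ whose quadrilaterals are not null.

**Lemma 4.6.** *Let $\Pi$ be a regular path of length $\ell$ in which every removed diagonal has age at most $4$. Every path $\Gamma$ with the same ends satisfies $N(\Gamma)\ge\ell$. If equality holds, $\Gamma$ and $\Pi$ have the same quadrilaterals.*

*Proof.* The total volume of $\Gamma$ is $\ell\,\mathcal D(\omega)$. Hence $N(\Gamma)\ge\ell$, and $\Pi$ is a geodesic.

If equality holds, all non-null flips of $\Gamma$ are regular. By Lemma 4.4, the triangulation preceding a first null flip would be unimodular, which is impossible. So $\Gamma$ is a regular geodesic of length $\ell$.

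We conclude by induction on $\ell$. The first flip of $\Gamma$ removes a diagonal $\delta$ of shape $\omega$. By Lemma 2.1, $\delta$ is absent from the last triangulation. So $\Pi$ removes it, at some age $j\le4$. Lemma 4.4 gives $\omega^{1-j}=\omega$, whence $j=0$.

The earlier flips of $\Pi$ thus do not involve the two triangles along $\delta$. We can move the flip of $\delta$ to the front of $\Pi$ without changing any quadrilateral or any age. Deleting the common first flip gives two shorter paths to which the induction hypothesis applies. ∎

### 4.3 Contraction of the pivots

**Theorem 4.7.** *A tame path is a geodesic, and all geodesics with the same ends have the same quadrilaterals.*

*Proof.* Let $\Pi$ be tame. We prove that any path with the same ends is at least as long, and has the same quadrilaterals if it has the same length.

**Step 1: cutting the polygon.** Cut along the diagonals that are present throughout $\Pi$. By Lemma 2.1, a geodesic with the same ends also keeps these diagonals. Both paths then split into paths in the pieces, and the pieces of $\Pi$ are tame. So we may assume that no diagonal is present throughout $\Pi$.

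Let $m$ be a pivot, with $a,b,c,e$ as in Definition 4.1. The edges $bm$ and $mc$ are always present, so they are now sides of the polygon. Exactly two flips of $\Pi$ contain $m$. Their quadrilaterals are $abmc$ and $bmce$.

The sides of $abmc$ are present from the start, and those of $bmce$ remain until the end. Hence a flip containing a pivot never touches a transient diagonal. In particular, the three flips touching $bc$ contain no pivot. They move the apex of the triangle on $bc$ opposite to $m$ through a sequence $a,g,f,e$. So none of $a,b,c,e,f,g$ is a pivot.

**Step 2: removing the pivots.** Contracting $m$ onto $b$ or onto $c$ has the same effect on $\Pi$. The two flips containing $m$ disappear, $bc$ becomes a side, and the other flips are unchanged. The other transient diagonals keep their ages and their pivots, and no age increases.

Contract the pivots one after another. The final path $\Pi_0$ satisfies the hypothesis of Lemma 4.5. Fix vectors on its polygon that make it regular. Lemma 4.6 then applies to $\Pi_0$. In the larger polygons, we declare every quadrilateral containing a pivot to be non-null. With this convention, none of the successive contractions of $\Pi$ has a null quadrilateral.

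For each pivot, the side $bc$ is touched three times in $\Pi_0$. Each time, its weight is multiplied by $\omega^{-1}$. Thus $a,g,f,e$ are distinct. Moreover $\omega^{-3}=-1$, so $[ac][be]=-[ab][ce]$. By (4.1),

$$[ae][bc]=-2\,[ab][ce].$$

The edges $ab$, $bc$, $ce$ occur in $\Pi_0$, so their brackets have modulus $1$. Hence $X(a,b,c,e)=1/2$ and $|[ae]|=2$. Since $ae$ is a side of the quadrilateral $abce$, **this quadrilateral is null**.

**Step 3: restoring the pivots.** We show that the conclusion of Lemma 4.6 holds for each of the successive contractions of $\Pi$, by induction on the number of remaining pivots. For $\Pi$ itself, this proves the theorem.

Let $\Pi'$ be one of these paths, of length $\ell$. Let $m$ be the next pivot to be contracted, and let $\Pi''$ be the resulting path, of length $\ell-2$. Take a path $\Gamma$ with the same ends as $\Pi'$ and with $N(\Gamma)\le\ell$. We must show that $\Gamma$ and $\Pi'$ have the same quadrilaterals.

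Let $\Gamma_b$ and $\Gamma_c$ be the contractions of $\Gamma$ that send $m$ onto $b$ and onto $c$. Both have the same ends as $\Pi''$. Let $n_b$ and $n_c$ count the flips of $\Gamma$ touching $bm$ and $mc$. On each of these two sides, the apex goes from $a$ to $e$. So $n_b,n_c\ge1$. Null quadrilaterals do not contain $m$, so Lemma 2.2 gives

$$N(\Gamma_b)\le N(\Gamma)-n_b,\qquad N(\Gamma_c)\le N(\Gamma)-n_c.\tag{4.2}$$

Suppose $n_c=1$. The flip touching $mc$ then has quadrilateral $amce$, which becomes the null quadrilateral $abce$ in $\Gamma_b$. Hence $N(\Gamma_b)\le\ell-n_b-1\le\ell-2$. By induction, $\Gamma_b$ has the same quadrilaterals as $\Pi''$. This is absurd, since $\Pi''$ has no null quadrilateral. Thus $n_c\ge2$, and likewise $n_b\ge2$.

Now (4.2) and the induction hypothesis force $n_b=n_c=2$. They also force both $\Gamma_b$ and $\Gamma_c$ to have the same quadrilaterals as $\Pi''$.

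Along $\Gamma$, the apex on $bm$ takes three successive values $a,z,e$. If $z\ne c$, then $\Gamma_c$ has the quadrilaterals $\{b,c,a,z\}$ and $\{b,c,z,e\}$. But the only quadrilaterals of $\Pi''$ containing $b$ and $c$ are

$$\{b,c,a,g\},\qquad\{b,c,g,f\},\qquad\{b,c,f,e\}.$$

We would get $z=g$ and $z=f$, a contradiction.

So $z=c$, and the two flips touching $bm$ have quadrilaterals $abmc$ and $bmce$. They are also the two flips touching $mc$. The triangles at $m$ along $\Gamma$ are therefore first $abm$ and $amc$, then $bmc$, then $bme$ and $mce$. No other flip of $\Gamma$ contains $m$. Its remaining quadrilaterals are thus those of $\Gamma_b$, which are those of $\Pi''$. ∎

### 4.4 The main result

**Theorem 4.8.** *For two balanced trees $T$ and $T'$ with $n$ nodes, the following conditions are equivalent:*

1. *$T$ and $T'$ have the same profile;*
2. *some path from $T$ to $T'$ contains only balanced trees;*
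3. *every geodesic from $T$ to $T'$ contains only balanced trees.*

*When they hold,*

$$\operatorname{dist}(T,T')=\sum_{k,i}|t_{k,i}(T)-t_{k,i}(T')|,$$

*and all geodesics from $T$ to $T'$ have the same quadrilaterals.*

*Proof.* Clearly (3) implies (2). Conservative rotations preserve the profile, so (2) implies (1).

Assume (1). Lemma 3.4 gives a monotone path $\Pi$ of length $\Delta(T,T')$, which is tame by Proposition 4.3. Theorem 4.7 then gives the formula and the last assertion.

We prove (3) by induction on the distance. Consider the first flip of any geodesic, and write its vertices as $p<q<r<s$. Some step of $\Pi$ has the same quadrilateral. The edges $pq$, $qr$, $rs$ are present in $T$ and at that step. By Lemma 2.1, they are present in between, so the subtrees on these edges keep their labels and their heights.

These heights satisfy (3.1), because the step of $\Pi$ is conservative. Hence the first flip of our geodesic is conservative too. Its second tree is balanced and has the same profile as $T'$, and the induction hypothesis applies. ∎

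Each subtree occurs in at most two level words. So the profile and the distance can be computed in time $O(n)$.

## 5 Closure by interval under weaker hypotheses

We now show that comparable balanced trees fall under Theorem 4.8. This follows from Giraudo's theorem, but a direct proof needs only half of the balance condition at each end of the interval.

Let $T_0=L\wedge R$. Every $T\succcurlyeq T_0$ can be written

$$T=A_1\wedge\bigl(\cdots\wedge(A_j\wedge(S\wedge R_T))\bigr),\qquad j=j(T)\ge0,$$

where $S\wedge R_T$ is rooted at the node having the infix position of the root of $T_0$. Put $L_T=A_1\wedge(\cdots\wedge(A_j\wedge S))$.

Indeed, this form is preserved by right rotations. A rotation inside some $A_i$, inside $S$ or inside $R_T$ keeps $j$, and any other rotation increases it. The rotation at the root of $S\wedge R_T$ keeps $L_T$ and $R_T$, and any other rotation performs a right rotation in one of them. Thus $j(T)$, $L_T$ and $R_T$ are nondecreasing functions of $T$.

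**Lemma 5.1.** *Let $T_0\preccurlyeq T_1$. If all imbalances of $T_0$ are at least $-1$, then $\operatorname{ht}T_1\ge\operatorname{ht}T_0$. If all imbalances of $T_1$ are at most $1$, then $\operatorname{ht}T_0\ge\operatorname{ht}T_1$.*

*Proof.* The two statements are mirror images. We prove the first by induction on the size. If $j(T_1)=0$, apply the induction hypothesis to both children. Otherwise,

$$\operatorname{ht}T_1\ge\operatorname{ht}R_{T_1}+j(T_1)+1\ge\operatorname{ht}R+2\ge\operatorname{ht}T_0.\tag{5.1}$$

This proves the lemma. ∎

In particular, comparable balanced trees have the same height.

**Theorem 5.2.** *Let $T_0\preccurlyeq T_1$. If all imbalances of $T_0$ are at least $-1$ and all imbalances of $T_1$ are at most $1$, then every tree of $[T_0,T_1]$ is balanced.*

*Proof.* We use induction on the size. By Lemma 5.1, $T_0$ and $T_1$ have the same height $h$. Let $T\in[T_0,T_1]$.

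If $j(T_1)=0$, then $T=L_T\wedge R_T$. By induction, $L_T$ and $R_T$ are balanced and have the heights of $L$ and $R$. The imbalance at the root is thus constant on the interval, so it lies in $\{-1,0,1\}$.

Otherwise, equality holds throughout (5.1). So $T_1=A\wedge(S\wedge R_{T_1})$, with

$$\operatorname{ht}R=\operatorname{ht}R_{T_1}=h-2,\qquad \operatorname{ht}L=h-1,\qquad \operatorname{ht}S\le h-2\le\operatorname{ht}A.$$

The last inequality comes from the hypothesis at the root of $T_1$. All imbalances of $L_{T_1}=A\wedge S$ are therefore at most $1$.

By induction, every $L_T$ is balanced of height $h-1$, and every $R_T$ is balanced of height $h-2$. In particular $\operatorname{ht}A=h-2$ and $\operatorname{ht}S\in\{h-2,h-3\}$.

If $j(T)=0$, then $T$ is balanced. If $j(T)=1$, then $T=A'\wedge(S'\wedge R_T)$ with $A'\preccurlyeq A$ and $S'\preccurlyeq S$. These four trees are balanced, being children of $L_T$ or $L_{T_1}$. So $A'$ and $S'$ have the heights of $A$ and $S$, and $T$ is balanced. ∎

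**Corollary 5.3.** *Two balanced trees satisfy $T\preccurlyeq T'$ if and only if they have the same profile and $t_{k,i}(T)\le t_{k,i}(T')$ for all $k,i$. In that case, every sequence of right rotations from $T$ to $T'$ is a geodesic.*

*Proof.* By Theorem 5.2, such a sequence consists of right shifts. It therefore preserves the profile and has length $\Delta(T,T')$, which is the distance by Theorem 4.8. The converse follows from Lemma 3.4. ∎

## 6 The shape of the components

### 6.1 Distributive lattices and enumeration

By Theorem 4.8, the connected components of the rotation graph on balanced trees are the sets of trees with a given profile.

**Proposition 6.1.** *A component whose profile has $d$ leaning labels contains $2^d$ trees. Its graph is the Hasse diagram of a distributive lattice.*

*Proof.* In the generating rules of Section 3.2, the signs of the nonzero imbalances do not affect the numbers of letters. They can thus be chosen freely, which gives $2^d$ trees.

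By (3.2), a sequence of words with the correct numbers of letters comes from a tree of the component if and only if, for all $k$ and $j$,

$$0\le t^*_{k,j}-t_{k+1,i_j}-(2i_j-j-1)\le1.$$

The entrywise maximum of the vectors $t$ of two words defines a word whose vector $t^*$ is the entrywise minimum, and conversely. So these inequalities are preserved by taking maxima of $t$ at even levels and minima at odd levels, or the reverse.

Hence the vectors $((-1)^kt_{k,i})_{k,i}$ form a sublattice of a power of $\mathbb Z$. By Lemma 3.4, its covering relations are exactly the shifts. ∎

Each component contains exactly one tree with all imbalances in $\{0,1\}$. These trees are generated by the rules $x\to xx+yx$ and $y\to x$. By the method of [4], the generating series of the components, counted by leaves, is therefore $A(x,0)$, where

$$A(x,y)=x+A(x^2+xy,\,x).$$

For $n=0,\dots,11$ nodes, this gives $1,1,1,1,1,2,2,2,3,5,7,9$ components, in agreement with the Hasse diagrams drawn in [4].

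### 6.2 The largest distances

Let $\varphi=(1+\sqrt5)/2$, and let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers. Let $Z_h$ be the tree of height $h$ in which every subtree of height $k\ge2$ has imbalance $(-1)^k$. It has $F_{h+2}-1$ nodes.

**Proposition 6.2.** *Two trees with $n\ge1$ nodes in the same component are at distance less than $\varphi n$. The distance between $Z_h$ and its mirror image is exactly $F_{h+3}-h-2$, so the constant $\varphi$ is optimal.*

*Proof.* Let $\Delta_k$ be the contribution of level $k$ to (3.3). Let $U_k$ be the number of leaning subtrees of height $k$. By (3.2), $\Delta_k\le\Delta_{k+1}+U_{k+1}$, and $\Delta_0=0$. Hence

$$\Delta\le W:=\sum_k(k-1)U_k.$$

Put $\psi=-1/\varphi$. We claim that a balanced tree of height $h$ with $n$ nodes satisfies

$$W\le\varphi(n+1)-h-2+\psi^{h+2}.\tag{6.1}$$

This is an equality for $h=0$ and $h=1$. For a leaning root, add the bounds for the two children and the term $h-1$, and use $\psi^h+\psi^{h+1}=\psi^{h+2}$. For a non-leaning root of height $h\ge2$, use $2\psi^{h+1}-\psi^{h+2}\le h$. This proves (6.1), whose right side is less than $\varphi n$ for $h\ge1$.

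For $Z_h$, this induction gives equality in (6.1), so $W=F_{h+3}-h-2$. Now compare $Z_h$ with its mirror image, which has the same profile and opposite imbalances. By downward induction in (3.2), the differences of the terms $t_{k+1,i_j}$ and of the terms $\varepsilon_j$ both have sign $(-1)^k$ or vanish. All subtrees of height at least $2$ lean, so $\Delta_k=\Delta_{k+1}+U_{k+1}$ for $k\ge1$. Thus $\Delta=W$, and Theorem 4.8 concludes. ∎

### 6.3 Other ranges of imbalance values

Following [5], call a tree *$V$-balanced* if its imbalances lie in $V$. The next statement is the metric counterpart of the classification obtained there for intervals of the Tamari lattice.

**Proposition 6.3.** *Let $V$ be an interval of integers containing $0$. Every connected component of the rotation graph on $V$-balanced trees contains all geodesics between its elements if and only if $V\subseteq\{-1,0,1\}$ or $V=\mathbb Z$.*

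*Proof.* The case $V=\mathbb Z$ is trivial, and $V=\{-1,0,1\}$ is Theorem 4.8. For smaller $V$, the components are single trees by Remark 3.1.

In the remaining cases we may assume, by symmetry, that $2\in V$. Choose $g\in V$ such that exactly one of $g-1$ and $g+1$ lies in $V$. For $h\ge2$, let $K_h$ be the perfect tree of height $h$, and let $K'_h$ be its image under the right rotation at the root. Then $K'_h$ has height $h+1$ and imbalances in $\{0,1,2\}$.

For large $h$, the trees $K_h\wedge K_{h+g}$ and $K'_h\wedge K'_{h+g}$ are $V$-balanced and at distance $2$. They are joined by geodesics through $K'_h\wedge K_{h+g}$ and through $K_h\wedge K'_{h+g}$, whose roots have imbalances $g-1$ and $g+1$. One of these geodesics stays $V$-balanced and the other does not. ∎
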